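\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Sharp Berry--Esseen Inequality\\ for Rademacher Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=\sum_i a_i\varepsilon_i$ be a sum of independent random signs with $\sum_i a_i^2=1$ and $a=\max_i|a_i|$, and let $\Phi$ be the standard normal distribution function. Keller and Klein conjectured that $|\Pr[X\le x]-\Phi(x)|\le\Phi(a)-1/2$ for every $x$. We prove this conjecture and determine the cases of equality. We also show that the Berry--Esseen inequality holds with the optimal constant $1/\sqrt{2\pi}$, and no remainder term, for all sums of independent symmetric random variables whose Lyapunov ratio is below an absolute constant.
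\end{abstract}

\section{Introduction}

\subsection{Background}

The Berry--Esseen inequality bounds the error in the Central Limit Theorem. If $X=\sum_jX_j$ is a sum of independent centered random variables with total variance $1$, and $L=\sum_j\E|X_j|^3$ is its Lyapunov ratio, then
\begin{equation}\label{eq:BE}
d(X):=\sup_{x\in\R}\big|\Pr[X\le x]-\Phi(x)\big|\le CL.
\end{equation}
Kolmogorov suggested that the best constant is $1/\sqrt{2\pi}=0.3989\ldots$. Esseen~\cite{Ess} refuted this with asymmetric summands, which force $C>0.4097$. In the other direction, Shevtsova~\cite{She10} showed that $C=0.56$ is admissible. For symmetric summands, Kolmogorov's value is asymptotically correct: $d(X)\le L/\sqrt{2\pi}+o(L)$ as $L\to0$. Estimates of the remainder were given by Prawitz~\cite{Pra75}, Bentkus~\cite{Ben}, Chistyakov~\cite{Chi} and Shevtsova~\cite{She12}.

We focus on Rademacher sums $X=\sum_i a_i\varepsilon_i$, where the $\varepsilon_i$ are independent uniform signs and $\sum_ia_i^2=1$. In applications one usually controls the largest weight $a=\max_i|a_i|$. Since $L\le a$, inequality~\eqref{eq:BE} gives $d(X)\le0.56a$.

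This is too weak for problems about exact constants. Keller and Klein~\cite{KK} needed better estimates for particular ranges of $a$ in their proof of Tomaszewski's conjecture, and Dvo\v{r}\'ak and Klein~\cite{DK} computed further ones in order to bound $\Pr[X\ge1]$ from below. Among the open problems of~\cite{KK} is the conjecture that the true bound is
\[
d(X)\le\Phi(a)-\tfrac12 .
\]
For equal weights, this is a theorem of Hipp and Mattner~\cite{HM}. By Esseen's example, no improvement of the general constant in~\eqref{eq:BE} can prove it.

\subsection{Our results}

Our main theorem settles the conjecture.

\begin{theorem}\label{thm:main}
Every Rademacher sum $X$ with variance $1$ and largest weight $a$ satisfies
\[
d(X)\le\Phi(a)-\frac12<\frac{a}{\sqrt{2\pi}}.
\]
The first inequality is an equality if and only if the nonzero weights are odd in number and equal in absolute value.
\end{theorem}

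In particular, $X$ and a standard Gaussian $Z$ assign to any interval probabilities that differ by at most $\Pr[|Z|<a]$.

The method extends beyond random signs, and removes the remainder from the asymptotic results quoted above.

\begin{theorem}\label{thm:sym}
There is an absolute constant $L_0>0$ with the following property. If $X$ is a sum of independent symmetric random variables, with variance $1$ and Lyapunov ratio $L\le L_0$, then
\[
d(X)\le\frac{L}{\sqrt{2\pi}}.
\]
\end{theorem}

The summands need not be identically distributed, and Rademacher sums with equal weights show that the constant is optimal. We do not compute $L_0$, and we have not been able to remove the restriction $L\le L_0$.

\subsection{Overview of techniques}

We follow the scheme of Dvo\v{r}\'ak and Klein~\cite{DK}. They treat all thresholds and all bounds $a$ on the weights simultaneously. A first estimate comes from Prawitz's smoothing inequality~\cite{Pra72}, specialized to Rademacher sums as in~\cite{KK}, with cutoff frequency $\pi/a$. It is then improved by \emph{elimination}: one conditions on the sign of the largest weight and applies the available estimates to the remaining sum. In~\cite{DK} this is done numerically on a grid. Our inequality has infinitely many equality cases, so we carry out both steps analytically.

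The cutoff $\pi/a$ loses nothing when the weights are equal and the threshold is an atom of $X$. In that situation, the characteristic function of $X$ has one peak at $0$ and another at $\pi/a$. The second peak contributes an error of order $a^2$, which is more than we can afford. We therefore fold the frequency interval in half, pairing $t$ with $\pi/a-t$. The error from the second peak then cancels against a gain of the same size at the first.

For Theorem~\ref{thm:sym} we also separate large summands from small ones. Large summands, and summands which are far from two-valued, allow a higher cutoff than $\pi/L$. This gains more than those summands cost at low frequencies.

\subsection{Difficult cases}

Our target is $\Phi(a)-\frac12=\frac a{\sqrt{2\pi}}(1-\frac{a^2}6+O(a^4))$. Three situations with $a_1=\dots=a_n=a$ explain the division of the proof into cases.
\begin{itemize}
\item For odd $n$, there is equality at the threshold $a$. Here we use only the symmetry of $X$.
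\item For large odd $n$ and thresholds slightly above $a$, the smoothing inequality is too weak. Here we eliminate the largest weight and use induction.
\item For even $n$, the error at the threshold $0$ is $\frac a{\sqrt{2\pi}}(1-\frac{a^2}4+O(a^4))$. The margin has order $a^3$, and pointwise bounds on the characteristic function are insufficient. Lemma~\ref{lem:fold} handles this.
\end{itemize}

\subsection{Organization}

Section~\ref{sec:def} fixes notation, and Section~\ref{sec:tools} develops the tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:sym} in Section~\ref{sec:sym}. Section~\ref{sec:concl} lists open problems. Some elementary inequalities are verified in Appendix~\ref{app}.

\section{Background and definitions}\label{sec:def}

We rescale the Rademacher sum so that its largest weight is $1$. Thus, until Section~\ref{sec:sym},
\[
S=\sum_{i=1}^nb_i\varepsilon_i,\qquad 1=b_1\ge\dots\ge b_n>0,\qquad v=\sigma^2=\sum_ib_i^2,
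\]
so that $X$ is distributed as $S/\sigma$, and $a=1/\sigma$. Define
\[
\Delta(x)=\Pr[S\ge x]-\big(1-\Phi(x/\sigma)\big),\qquad D=\Phi(1/\sigma)-\tfrac12 .
\]
By symmetry, $\Pr[S\le x]-\Phi(x/\sigma)=\Delta(-x)$, while $\Phi(x/\sigma)-\Pr[S\le x]\le\Delta(x)$. Hence
\begin{equation}\label{eq:sup}
d(X)=\sup_x\Delta(x).
\end{equation}
For $x>0$, symmetry also gives
\begin{equation}\label{eq:ball}
2\big(D-\Delta(x)\big)=\Pr[|S|<x]-2\big(\Phi(x/\sigma)-\Phi(1/\sigma)\big).
\end{equation}

We write $\varphi(t)=\E\cos(tS)=\prod_i\cos(b_it)$ and $G(t)=e^{-vt^2/2}$, and we put $\kappa=\sqrt{\pi/2}=1.2533\ldots$. For $j=0,1,\dots,6$, the integrals $\int_0^\infty t^jG(t)\dd t$ equal
\[
\frac\kappa\sigma,\quad\frac1v,\quad\frac\kappa{\sigma^3},\quad\frac2{v^2},\quad\frac{3\kappa}{\sigma^5},\quad\frac8{v^3},\quad\frac{15\kappa}{\sigma^7},
\]
respectively. We also use the inversion formula
\begin{equation}\label{eq:inv}
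\int_0^\infty G(t)\frac{\sin xt}t\dd t=\pi\big(\Phi(x/\sigma)-\tfrac12\big).
\end{equation}

\section{Tools}\label{sec:tools}

\subsection{The smoothing inequality}

For $0<t<\pi$, let
\[
J(t)=\Big(1-\frac t\pi\Big)t\cot t+\frac t\pi,\qquad
k_x(t)=\Big(1-\frac t\pi\Big)\cos xt-J(t)\frac{\sin xt}t .
\]
Prawitz's inequality~\cite{Pra72} with cutoff $\pi$ states that for all real $y$,
\[
\one\{y\ge0\}\le\frac12+\frac1\pi\int_0^\pi\Big[\Big(1-\frac t\pi\Big)\cos ty+J(t)\frac{\sin ty}t\Big]\dd t .
\]
The right-hand side is a rescaling of Beurling's majorant; see also~\cite{Vaa}. We put $y=S-x$ and take expectations. For any symmetric integrable $S$ with characteristic function $\varphi$, this gives
\begin{equation}\label{eq:prawitz}
\Pr[S\ge x]\le\frac12+\frac1\pi\int_0^\pi\varphi(t)k_x(t)\dd t .
\end{equation}

To fold this integral, define for $0<t\le\pi/2$
\[
q(t)=1-t\cot t,\qquad w(t)=\frac1\pi\sqrt{t^2+q(t)^2},\qquad\gamma(t)=\arctan\frac{q(t)}t .
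\]
Substitution shows that $1-J(t)=J(\pi-t)=(1-t/\pi)q(t)$. Therefore
\begin{align*}
k_x(t)&=-\frac{\sin((x-1)t)}{\sin t}-\frac{t\cos xt+q(t)\sin xt}\pi,\\
k_x(\pi-t)&=\frac{t\cos(x(\pi-t))-q(t)\sin(x(\pi-t))}\pi ,
\end{align*}
and consequently
\begin{equation}\label{eq:kernel}
-k_x(t)=\frac{\sin((x-1)t)}{\sin t}+w(t)\cos\big(xt-\gamma(t)\big),\qquad|k_x(\pi-t)|\le w(t).
\end{equation}

The following bounds are checked in Appendix~\ref{app:trig}.

\begin{observation}\label{obs:trig}
We have $0\le J\le1$ on $(0,\pi)$. For $0<t\le\pi/2$,
\[
1-J(t)\le\frac{t^2}3,\qquad w(t)\le\frac1\pi\Big(t+\frac{t^3}{12}\Big),\qquad\frac t3\le\gamma(t)\le t,\qquad0\le\frac1{\sin t}-\frac1t\le\frac t4 .
\]
Moreover, $-\sin\theta\le\theta^2/16$ for all $\theta\ge0$.
\end{observation}

\subsection{The characteristic function}

We begin with pointwise bounds. The first of them also underlies the estimates in~\cite{DK,KK}.

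\begin{observation}\label{obs:char}
On $[0,\pi/2]$, the function $\varphi$ is nonincreasing, and
\[
\cos^vt\le\varphi(t)\le G(t),\qquad|\varphi(\pi-t)|\le\varphi(t).
\]
\end{observation}

\begin{proof}
Let $0<b\le1$. The factor $\cos bt$ is nonnegative and nonincreasing on this interval. The function $-u^{-2}\log\cos u$ increases on $(0,\pi/2)$, starting from $1/2$, so $\cos^{b^2}t\le\cos bt\le e^{-b^2t^2/2}$. Also $bt\le b(\pi-t)\le\pi-bt$, so $|\cos(b(\pi-t))|\le\cos bt$. Now multiply over all the weights.
\end{proof}

Let $W_r=\int_0^{\pi/2}\cos^rt\dd t$. We need a form of Wallis's inequalities, proved in Appendix~\ref{app:wallis}: for real $r\ge2$,
\begin{equation}\label{eq:wallis}
\frac\kappa{\sqrt r}\Big(1-\frac1{4r}\Big)\le W_r\le\frac\kappa{\sqrt r}\Big(1-\frac1{5r}\Big).
\end{equation}
We also record that
\begin{equation}\label{eq:first}
\int_0^{\pi/2}t\cos^vt\dd t\ge\int_0^{\pi/2}\sin t\cos^vt\dd t=\frac1{v+1}.
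\end{equation}

The gap between the Gaussian and the first peak of $\varphi$ is the nonnegative function
\[
g(t)=G(t)-\varphi(t)\one\{t\le\pi/2\},\qquad t>0.
\]

\begin{lemma}\label{lem:gap}
If $v\ge2$, then
\[
\int_0^\infty\frac{g(t)}t\dd t\le\frac1{4v},\qquad\int_0^\infty g(t)\dd t\le\frac\kappa{4\sigma^3},\qquad\int_0^\infty tg(t)\dd t\le\frac1{v^2}.
\]
\end{lemma}

\begin{proof}
By Observation~\ref{obs:char}, we may replace $\varphi(t)$ by $\cos^vt$. The second and third bounds then follow from~\eqref{eq:wallis} and~\eqref{eq:first}.

For the first bound, let $U>0$ be a random variable with $\Pr[U>t]=G(t)$, and define $T\in(0,\pi/2)$ by $\cos T=e^{-U^2/2}$. Then $T\le U$, and $\Pr[T>t]=\cos^vt$ on $[0,\pi/2]$. The integral in question therefore equals $\E\log(U/T)$. Since
\[
T^2\ge2(1-\cos T)=4e^{-U^2/4}\sinh(U^2/4)\ge U^2e^{-U^2/4},
\]
it is at most $\E[U^2]/8=1/(4v)$.
\end{proof}

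\subsection{Estimating the two peaks together}

Smaller weights widen the peak of $\varphi$ at $0$, but they move the next peak beyond the cutoff. The following lemma balances these effects. Its first step is the decoupling used by Haagerup~\cite{Haa} for the Khintchine inequality.

\begin{lemma}\label{lem:fold}
If $v\ge2$, then
\[
I:=\int_0^{\pi/2}\Big[\Big(1-\frac t\pi\Big)\varphi(t)+w(t)|\varphi(\pi-t)|\Big]\dd t<\pi D .
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:fejer}
\int_0^\pi\Big(1-\frac t\pi\Big)|\varphi(t)|\dd t\le\frac\kappa\sigma\Big(1-\frac1{5v}\Big).
\end{equation}
Put $f_b(t)=|\cos bt|^{v/b^2}$. The weighted AM--GM inequality gives $|\varphi|\le\sum_i(b_i^2/v)f_{b_i}$. So it suffices to prove~\eqref{eq:fejer} with $f_b$ in place of $|\varphi|$, for each $0<b\le1$.

The function $f_b$ is symmetric about $\pi/(2b)$, and $[0,\pi]\subseteq[0,\pi/b]$. Thus
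\[
\int_0^\pi\Big(1-\frac t\pi\Big)f_b(t)\dd t=\int_0^{\pi/(2b)}p(t)f_b(t)\dd t,\qquad
p(t)=\Big(1-\frac t\pi\Big)_++\Big(1-\frac1b+\frac t\pi\Big)_+ .
\]
We have $p\le1$ on $[0,\pi/(2b)]$. Since $1/b-1\ge(1-b^2)/2$, on $[0,\pi/2]$ we even have
\[
p(t)=1-\min\Big(\frac t\pi,\frac1b-1\Big)\le1-(1-b^2)\frac t\pi .
\]
On this last interval $f_b(t)\ge\cos^vt$. By~\eqref{eq:first} and~\eqref{eq:wallis}, our integral is at most
\[
\frac{W_{v/b^2}}b-\frac{1-b^2}{\pi(v+1)}\le\frac\kappa\sigma-b^2\frac\kappa{5\sigma^3}-(1-b^2)\frac1{\pi(v+1)} .
\]
For $v\ge2$ we have $\sigma^3/(v+1)\ge2\sqrt2/3>\pi\kappa/5$, so that $\frac1{\pi(v+1)}\ge\frac\kappa{5\sigma^3}$. This proves~\eqref{eq:fejer}.

By Observations~\ref{obs:trig} and~\ref{obs:char}, $I$ exceeds the left-hand side of~\eqref{eq:fejer} by at most
\[
\frac1{12\pi}\int_0^\infty t^3G(t)\dd t=\frac1{6\pi v^2}\le\frac\kappa{30\sigma^3},
\]
where we used $\sigma\ge\sqrt2>5/(\pi\kappa)$. Hence
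\[
I\le\frac\kappa\sigma\Big(1-\frac1{6v}\Big)=\kappa\int_0^{1/\sigma}\Big(1-\frac{s^2}2\Big)\dd s<\kappa\int_0^{1/\sigma}e^{-s^2/2}\dd s=\pi D.\qedhere
\]
\end{proof}

\subsection{Elimination}

Write $S=\varepsilon_1+Y$, so that $Y$ has variance $v-1$. For $x>1$, the symmetry of $Y$ gives
\begin{equation}\label{eq:elim}
\Pr[|S|<x]=\Pr[-x-1<Y<x-1]\ge\tfrac12\Pr[|Y|<x+1].
\end{equation}
This moves a threshold near the critical value $1$ to a threshold near $2$.

In one subcase we also use Tomaszewski's inequality, proved in~\cite{KK}: every Rademacher sum $S$ with variance $\sigma^2$ satisfies
\begin{equation}\label{eq:tom}
\Pr[|S|\le\sigma]\ge\tfrac12 .
\end{equation}

\section{Proof of $d(X)\le\Phi(a)-1/2$}\label{sec:main}

We prove by induction on $n$ that
\begin{equation}\label{eq:goal}
\Delta(x)\le D\quad\text{for all }x,\qquad\text{with strict inequality for }x\ne1 .
\end{equation}
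By~\eqref{eq:sup}, this gives the inequality in Theorem~\ref{thm:main}. The induction hypothesis is used only in Section~\ref{sub:ind}. There $n\ge v\ge4$, so no separate base case is needed.

\subsection{Case $0<x\le1$}

By symmetry $\Pr[S\ge x]\le1/2$. Thus $\Delta(x)\le\Phi(x/\sigma)-1/2$, which gives~\eqref{eq:goal}.

\subsection{Case $x\le0$}

Write $x=-y$ with $y\ge0$.

\subsubsection{Subcase $v\le2$}

Here $D\ge\Phi(1/\sqrt2)-1/2>1/4$. If $y<1$, then $\Pr[S<-y]\ge\Pr[\varepsilon_1=-1,\ Y\le0]\ge1/4$, and so $\Delta(x)\le3/4-1/2<D$. If $y\ge1$, then $\Delta(x)\le1-\Phi(1/\sigma)=1/2-D<D$.

\subsubsection{Subcase $v\ge2$}

For $t>0$, define
\[
\alpha(t)=\Big(1-\frac t\pi\Big)\varphi(t)\one\{t\le\pi/2\},\qquad
\beta(t)=\frac{G(t)-J(t)\varphi(t)\one\{t\le\pi/2\}}t .
\]
Combining~\eqref{eq:inv},~\eqref{eq:prawitz} and the second part of~\eqref{eq:kernel}, we get
\[
\pi\Delta(-y)\le I-\int_0^\infty\alpha(t)(1-\cos yt)\dd t-\int_0^\infty\beta(t)\sin yt\dd t .
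\]
By Lemma~\ref{lem:fold}, it suffices to show that the two integrals have a nonnegative sum. This follows from the next two claims, in which
\[
y_0=\sqrt{28v/5},\qquad B(y)=\frac7{12v}\min\Big(\frac{y^2}{y_0^2},1\Big).
\]

\begin{claim}
We have $\int_0^\infty\beta(t)\sin yt\dd t\ge-B(y)$.
\end{claim}

\begin{proof}
Observations~\ref{obs:trig} and~\ref{obs:char} give $0\le\beta(t)\le g(t)/t+tG(t)/3$. By Lemma~\ref{lem:gap},
\[
\int_0^\infty\beta(t)\dd t\le\frac7{12v},\qquad\int_0^\infty t^2\beta(t)\dd t\le\frac5{3v^2}.
\]
Since $-\sin yt\le\min(y^2t^2/16,1)$, the integral in the claim is at least $-\min\big(\frac{5y^2}{48v^2},\frac7{12v}\big)=-B(y)$.
\end{proof}

\begin{claim}
We have $\int_0^\infty\alpha(t)(1-\cos yt)\dd t\ge B(y)$.
\end{claim}

\begin{proof}
Let $h(s)=\min(4s^2/\pi^2,1)$. For every $\theta\ge0$,
\[
\int_0^\theta(1-\cos s)\dd s\ge\int_0^\theta h(s)\dd s .
\]
Indeed, $1-\cos s\ge h(s)$ on $[0,\pi/2]$, and for $\theta\ge\pi/2$ the two sides are $\theta-\sin\theta$ and $\theta-\pi/3$. The function $\alpha$ is nonnegative and nonincreasing, so it is a mixture of indicators of intervals starting at $0$. Therefore
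\[
\int_0^\infty\alpha(t)(1-\cos yt)\dd t\ge\int_0^\infty\alpha(t)h(yt)\dd t\ge\min\Big(\frac{y^2}{y_0^2},1\Big)\int_0^\infty\alpha(t)h(y_0t)\dd t .
\]
As $\alpha\le1$, the last integral is at least
\[
\int_0^\infty\alpha(t)\dd t-\int_0^\infty\big(1-h(y_0t)\big)\dd t\ge W_v-\frac1{\pi v}-\frac\pi{3y_0}.
\]
We need this to be at least $7/(12v)$. After multiplying by $\sigma$ and using~\eqref{eq:wallis}, it is enough that
\[
\kappa\Big(1-\frac1{4v}\Big)\ge\frac\pi3\sqrt{\frac5{28}}+\frac1\sigma\Big(\frac1\pi+\frac7{12}\Big).
\]
For $v\ge2$, the left-hand side exceeds $1.096$ and the right-hand side is below $0.443+0.638=1.081$.
\end{proof}

\subsection{Case $x>1$ and $v\ge4$}

Write $x=1+m$. By~\eqref{eq:ball}, we must prove
\begin{equation}\label{eq:pos}
\Pr[|S|<1+m]>2\Big(\Phi\Big(\frac{1+m}\sigma\Big)-\Phi\Big(\frac1\sigma\Big)\Big).
\end{equation}

\subsubsection{Subcase $m\le3/5$}\label{sub:ind}

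Let $\tau=\sqrt{v-1}$. We apply the induction hypothesis, in the form~\eqref{eq:ball}, to $Y/b_2$. Together with~\eqref{eq:elim} and $b_2\le1$, it gives
\[
\Pr[|S|<1+m]\ge\Phi\Big(\frac{2+m}\tau\Big)-\Phi\Big(\frac1\tau\Big)\ge\frac{1+m}{\sqrt{2\pi}\,\tau}\,e^{-1.73/(v-1)} .
\]
The last step is Jensen's inequality, since the mean of $s^2/2$ over $[1,2+m]$ is at most $(1+2.6+2.6^2)/6<1.73$.

The function $e^{-s^2/(2v)}$ is concave on $[1,1+m]\subseteq[0,\sigma]$. So the right-hand side of~\eqref{eq:pos} is at most
\[
\frac{2m}{\sqrt{2\pi}\,\sigma}\,e^{-(1+m/2)^2/(2v)}\le\frac{1+m}{\sqrt{2\pi}\,\sigma}\cdot\frac34\,e^{-0.845/v}.
\]
Here we used that $\frac{2m}{1+m}e^{-(1+m/2)^2/(2v)}$ increases on $(0,3/5]$, as its logarithmic derivative is $\frac1{m(1+m)}-\frac{1+m/2}{2v}>0$.

Since $\log(\sigma/\tau)\ge1/(2v)$, it remains to check that
\[
(v-1)\log\frac43+1.345\,\frac{v-1}v>1.73 .
\]
The left-hand side increases with $v$ and exceeds $1.87$ at $v=4$.

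\subsubsection{Setting for the remaining subcases}

By~\eqref{eq:prawitz} and symmetry, $\frac\pi2\Pr[|S|<x]\ge-\int_0^\pi\varphi k_x$. We fold this integral using~\eqref{eq:kernel} and $|\varphi(\pi-t)|\le\varphi(t)$, and then apply~\eqref{eq:inv}:
\begin{align*}
\frac\pi2\Pr[|S|<x]&\ge\int_0^{\pi/2}\varphi(t)\Big[\frac{\sin mt}{\sin t}-w(t)\big(1-\cos(xt-\gamma(t))\big)\Big]\dd t\\
&=\pi\big(\Phi(m/\sigma)-\tfrac12\big)-E_1-E_2-E_3,
\end{align*}
where
\begin{gather*}
E_1=\int_0^\infty g(t)\frac{\sin mt}t\dd t,\qquad
E_2=-\int_0^{\pi/2}\varphi(t)\Big(\frac1{\sin t}-\frac1t\Big)\sin mt\dd t,\\
E_3=\int_0^{\pi/2}\varphi(t)w(t)\big(1-\cos(xt-\gamma(t))\big)\dd t .
\end{gather*}
Thus~\eqref{eq:pos} follows once we show that $E_1+E_2+E_3<M(m)$, where
\begin{align*}
M(m)&=\pi\Big[\Phi\Big(\frac m\sigma\Big)-\frac12-\Phi\Big(\frac{1+m}\sigma\Big)+\Phi\Big(\frac1\sigma\Big)\Big]\\
&=\kappa\int_0^{1/\sigma}\!\!\int_0^{m/\sigma}(s+u)e^{-(s+u)^2/2}\dd u\dd s .
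\end{align*}

Put $\Lambda=m(m+1)/\sigma^3$. Over this rectangle, $s+u$ has integral $\Lambda/2$, and $(s+u)^3$ has integral $\Lambda(m^2+m+1)/(4v)$. Jensen's inequality with weight $s+u$ gives
\begin{equation}\label{eq:M}
M(m)\ge\frac\kappa2\,\Lambda\exp\Big(-\frac{m^2+m+1}{4v}\Big).
\end{equation}

We bound the errors by Lemma~\ref{lem:gap} and Observation~\ref{obs:trig}, using $\varphi\le G$, $\sigma\ge2$ and $0\le xt-\gamma(t)\le(m+\frac23)t$:
\begin{align}
E_1&\le\frac{\kappa m}{4\sigma^3}=\frac\kappa{4(m+1)}\,\Lambda,\label{eq:E1}\\
E_2&\le\frac{m^2}{64}\int_0^\infty t^3G(t)\dd t=\frac{m^2}{32v^2}\le\frac\Lambda{64},\label{eq:E2}\\
E_3&\le\frac{(m+\frac23)^2}{2\pi}\Big(\frac2{v^2}+\frac2{3v^3}\Big)\le\frac{13}{24\pi}\cdot\frac{(m+\frac23)^2}{m(m+1)}\,\Lambda .\label{eq:E3}
\end{align}
The coefficients of $\Lambda$ are nonincreasing in $m$, because $\frac{(m+2/3)^2}{m(m+1)}=1+\frac1{3(m+1)}+\frac4{9m(m+1)}$.

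\subsubsection{Subcase $3/5\le m\le6/5$}

Here $\sin mt\ge0$ on $[0,\pi/2]$, so $E_2\le0$. Evaluating the coefficients in~\eqref{eq:E1} and~\eqref{eq:E3} at $m=3/5$, we get
\[
E_1+E_2+E_3\le(0.196+0.289)\Lambda=0.485\Lambda .
\]
On the other hand,~\eqref{eq:M} gives $M(m)\ge\frac\kappa2e^{-3.64/16}\Lambda>0.49\Lambda$.

\subsubsection{Subcase $6/5\le m\le\sigma$}

Evaluating the coefficients in~\eqref{eq:E1}--\eqref{eq:E3} at $m=6/5$, we get
\[
E_1+E_2+E_3\le(0.143+0.016+0.228)\Lambda=0.387\Lambda .
\]
Now $(m^2+m+1)/v\le7/4$, so~\eqref{eq:M} gives $M(m)\ge\frac\kappa2e^{-7/16}\Lambda>0.4\Lambda$.

\subsubsection{Subcase $m\ge\sigma$}

The function $M$ is increasing, so the previous subcase gives $M(m)\ge M(\sigma)>0.4(\sigma+1)/v\ge1.2/v$. This time we use $|\sin mt|\le1$ in $E_1$ and $E_2$, and $1-\cos\le2$ in $E_3$. Lemma~\ref{lem:gap} and Observation~\ref{obs:trig} yield
\[
E_1+E_2+E_3\le\frac1{4v}+\frac1{4v}+\frac2\pi\Big(\frac1v+\frac1{6v^2}\Big)<\frac{1.17}v .
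\]

\subsection{Case $x>1$ and $v\le4$}

\subsubsection{Subcase $x\le\sigma$}

The variance of $Y$ is at most $3$. By~\eqref{eq:elim} and Chebyshev's inequality,
\[
\Pr[|S|<x]\ge\ell(x):=\frac12\Big(1-\frac3{(x+1)^2}\Big).
\]
For fixed $s>0$, the quantity $\sigma^{-1}e^{-s^2/(2\sigma^2)}$ decreases in $\sigma$ on $[s,\infty)$. Integrating over $s\in[1,x]$ and using $\sigma\ge x$, we obtain
\[
2\big(\Phi(x/\sigma)-\Phi(1/\sigma)\big)\le u(x):=2\big(\Phi(1)-\Phi(1/x)\big).
\]
By~\eqref{eq:ball}, it suffices that $\ell>u$ on $[1,2]$. Both functions are increasing, so this follows from the table below.
\[
\begin{array}{c|cccc}
x&1&1.25&1.5&1.75\\\hline
\ell(x)\text{ is at least}&0.125&0.203&0.260&0.301\\
u(x+0.25)\text{ is at most}&0.107&0.188&0.251&0.300
\end{array}
\]

\subsubsection{Subcase $x>\sigma$}

We have $D\ge\Phi(1/2)-1/2>0.19$. Put $\xi=x/\sigma$. By~\eqref{eq:tom} and Chebyshev's inequality, $\Pr[S\ge x]\le\min\big(\frac14,\frac1{2\xi^2}\big)$. There are three ranges.
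\begin{itemize}
\item If $\xi\le1.5$, then $\Delta(x)\le\frac14-(1-\Phi(1.5))<0.184$.
\item If $1.5\le\xi\le1.7$, then $\Delta(x)\le\frac29-(1-\Phi(1.7))<0.178$.
\item If $\xi\ge1.7$, then $\Delta(x)\le1/(2\cdot1.7^2)<0.174$.
\end{itemize}
This completes the proof of~\eqref{eq:goal}.

\subsection{The cases of equality}

The function $\Delta$ is upper semicontinuous and tends to $0$ at $\pm\infty$. So if its supremum is $D$, then the supremum is attained. By~\eqref{eq:goal}, we have $d(X)=D$ exactly when $\Delta(1)=D$, that is, when $S$ takes no value in $(-1,1)$. This holds if $n$ is odd and all the weights equal $1$.

Conversely, suppose that $S$ avoids $(-1,1)$. The alternating sum $b_1-b_2+b_3-\cdots$ lies in $[0,1]$, so it equals $1$. This forces $n$ to be odd and $b_{2j}=b_{2j+1}$ for every $j$. Reversing the sign of $b_{2j+1}$ produces the value $1-2b_{2j+1}$, and hence $b_{2j+1}=1$. Theorem~\ref{thm:main} is proved. \qed

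\section{Proof of $d(X)\le L/\sqrt{2\pi}$ for small $L$}\label{sec:sym}

We now prove Theorem~\ref{thm:sym}. Let $S=\sum_jX_j$, where the $X_j$ are independent and symmetric. Write
\[
\sigma_j^2=\E X_j^2,\qquad\rho_j=\E|X_j|^3,\qquad b_j=\min(\sigma_j,2),\qquad v=\sigma^2=\sum_j\sigma_j^2 .
\]
By continuity, we may multiply all the summands by a common factor so that $\sum_j(\rho_j+\sigma_j^2b_j)=2v$. Since $\rho_j\ge\sigma_j^3\ge\sigma_j^2b_j$, there is then an $\eta\in[0,1]$ with
\begin{equation}\label{eq:eta}
\sum_j\rho_j=(1+\eta)v,\qquad\sum_j\sigma_j^2b_j=(1-\eta)v .
\end{equation}
The Lyapunov ratio of $X=S/\sigma$ is $L=(1+\eta)/\sigma$. In particular $v\ge L^{-2}$.

We keep the notation $\Delta$, $G$ and $\varphi(t)=\E\cos(tS)$, and put $\varphi_j(t)=\E\cos(tX_j)$. Equations~\eqref{eq:sup} and~\eqref{eq:prawitz} remain valid. So it suffices to show, for $v$ above an absolute constant and for all $x$, that
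\begin{equation}\label{eq:symgoal}
\pi\Delta(x)\le(1+\eta)\frac\kappa\sigma .
\end{equation}
Asymptotic notation below refers to $v\to\infty$, uniformly in all other quantities. Set
\[
t_1=\frac{\log v}\sigma,\qquad K=\frac1v\sum_j\sigma_j^2b_j^2,\qquad z(t)=\frac{Kvt^4}{12}.
\]
By~\eqref{eq:eta}, the Cauchy--Schwarz inequality and $b_j\le2$, we have $(1-\eta)^2\le K\le2$.

\subsection{Low frequencies}

We compare each summand with a random sign of the same variance. Comparisons of this kind are studied in~\cite{MS}.

\begin{claim}\label{cl:low}
For $0\le t\le t_1$,
\[
\big|\varphi(t)-G(t)(1-z(t))\big|\le G(t)\Big[\Big(\frac13+o(1)\Big)\eta vt^3+O(vt^6+v^2t^8)\Big].
\]
\end{claim}

\begin{proof}
With $u=t\sqrt y$, the second derivative of $y\mapsto\cos(t\sqrt y)$ is $t(\sin u-u\cos u)/(4y^{3/2})$. Since $|\sin u-u\cos u|\le u^2/2$, both functions $y\mapsto t^3y^{3/2}/6\pm\cos(t\sqrt y)$ are convex. Jensen's inequality for $X_j^2$ gives
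\[
|\varphi_j(t)-\cos\sigma_jt|\le(\rho_j-\sigma_j^3)t^3/6 .
\]
As $\sigma_j^3\le2v$, we have $\sigma_jt=o(1)$. Hence $\varphi_j(t)$ and $\cos\sigma_jt$ are both $1-o(1)$, and their logarithms differ by at most $(\frac16+o(1))(\rho_j-\sigma_j^3)t^3$.

Write $\log\cos u=-u^2\lambda(u)$. Near $0$ we have $\lambda(u)=\frac12+\frac{u^2}{12}+O(u^4)$ and $\lambda'(u)=O(u)$. Thus
\[
\log\cos\sigma_jt=-\sigma_j^2t^2\lambda(b_jt)+o(1)\cdot(\sigma_j^3-\sigma_j^2b_j)t^3 .
\]
Summing over $j$ and using $\sum_j(\rho_j-\sigma_j^2b_j)=2\eta v$, we get
\[
\Big|\log\frac{\varphi(t)}{G(t)}+z(t)\Big|\le\Big(\frac13+o(1)\Big)\eta vt^3+O(vt^6).
\]
Both $z(t)$ and the right-hand side are $o(1)$, so the claim follows by exponentiating.
\end{proof}

\subsection{High frequencies}

The next claim is a truncated version of the symmetrization and convexity estimate used by Prawitz~\cite{Pra75}.

\begin{claim}\label{cl:high}
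There are absolute constants $c>0$ and $0<\epsilon<1$ such that $|\varphi(t)|\le e^{-cvt^2}$ on $[0,\pi-\epsilon]$, and $|\varphi(t)|\le e^{-(v/2)\sin^2t}$ on $[\pi-\epsilon,\pi]$.
\end{claim}

\begin{proof}
Let $V_j=X_j-X_j'$, where $X_j'$ is an independent copy of $X_j$. Taking expectations in $|V_j|^3\le V_j^2(|X_j|+|X_j'|)$ gives $\E|V_j|^3\le2\rho_j+2\sigma_j^3$. Define the law of a positive random variable $R$ by
\[
\E f(R)=\frac1{2v}\sum_j\E\big[V_j^2f(|V_j|/2)\big].
\]
Considering $\sigma_j\le2$ and $\sigma_j>2$ separately, we see that
\[
\E\big[V_j^2\min(|V_j|/2,2)\big]\le\min(\rho_j+\sigma_j^3,\,4\sigma_j^2)\le\rho_j+\sigma_j^2b_j .
\]
Hence $\E\min(R,2)\le1$. Put $\psi_t(r)=\sin^2(tr)/r^2$. Since $1-\varphi_j(t)^2=2\E\sin^2(tV_j/2)$,
\[
|\varphi(t)|\le\exp\Big(-\frac12\sum_j\big(1-\varphi_j(t)^2\big)\Big)=\exp\Big(-\frac v2\,\E\psi_t(R)\Big).
\]

First let $t\in[\pi-\epsilon,\pi]$. The tangent to $\psi_t$ at $1$ is
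\[
T_t(r)=\sin^2t+2\sin t\,(t\cos t-\sin t)(r-1),
\]
which is nonincreasing in $r$. We show that $\psi_t(r)\ge T_t(\min(r,2))$ for all $r>0$, provided that $\epsilon$ is small. As $\psi_\pi''(1)>0$, there is a fixed $\delta\in(0,1)$ such that $\psi_t$ is convex on $[1-\delta,1+\delta]$ for all $t$ near $\pi$. This handles $|r-1|\le\delta$. For $r\le1-\delta$, the function $\psi_t$ is bounded below by a positive constant, while $T_t(r)=O(\epsilon)$. For $r\ge1+\delta$, we have $T_t(\min(r,2))\le T_t(1+\delta)\le0$ when $\epsilon$ is small. Taking expectations gives $\E\psi_t(R)\ge T_t(1)=\sin^2t$.

Now let $t\le\pi-\epsilon$. By Markov's inequality for $\min(R,2)$, the event $R\le1+\epsilon/(2\pi)$ has probability at least $\epsilon/(2\pi+\epsilon)$. On this event $tR\le\pi-\epsilon/2$, so $\psi_t(R)$ is at least a positive constant times $t^2$.
\end{proof}

\subsection{Combining the estimates}

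By~\eqref{eq:inv} and~\eqref{eq:prawitz},
\begin{equation}\label{eq:symstart}
\pi\Delta(x)\le\int_0^\pi\varphi(t)k_x(t)\dd t+\int_0^\infty G(t)\frac{\sin xt}t\dd t .
\end{equation}
Note that $|k_x(t)|\le1+1/t$. By Claim~\ref{cl:high}, the range $[t_1,\pi-\epsilon]$ contributes $O(v^{-2})$ to the first integral. The range $[t_1,\infty)$ contributes $O(v^{-2})$ to the second. By~\eqref{eq:kernel}, Claim~\ref{cl:high} and the substitution $u=\sin s$, the range $[\pi-\epsilon,\pi]$ contributes to the first integral at most
\begin{equation}\label{eq:bump}
\int_0^\epsilon w(s)e^{-(v/2)\sin^2s}\dd s\le\frac1{\pi v}+O(v^{-2}).
\end{equation}

On $[0,t_1]$ we replace $\varphi$ by $G\cdot(1-z)$. There $|k_x(t)|\le(1+o(1))/t$, so by Claim~\ref{cl:low} this costs at most
\begin{equation}\label{eq:cost}
\Big(\frac13+o(1)\Big)\eta\frac\kappa\sigma+O(v^{-2}).
\end{equation}
After the replacement, the two integrands in~\eqref{eq:symstart} add up to $G\cdot(A\cos xt+B\sin xt)$, where
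\[
A=\Big(1-\frac t\pi\Big)(1-z)=1-o(1),\qquad0\le B=\frac{1-J\cdot(1-z)}t\le\frac t3+\frac{Kvt^3}{12}.
\]
We use $A\cos xt+B\sin xt\le\sqrt{A^2+B^2}\le A+B^2/(2A)$. The Gaussian moments from Section~\ref{sec:def} give
\begin{align*}
\int_0^{t_1}GA\dd t&=\frac\kappa\sigma-\frac1{\pi v}-\frac{K\kappa}{4\sigma^3}+O(v^{-2}),\\
\int_0^{t_1}G\frac{B^2}{2A}\dd t&\le\frac\kappa{\sigma^3}\Big(\frac1{18}+\frac K{12}+\frac{5K^2}{96}+o(1)\Big).
\end{align*}
The term $-1/(\pi v)$ cancels the main term of~\eqref{eq:bump}. Adding~\eqref{eq:cost}, we conclude that
\[
\pi\Delta(x)\le\frac\kappa\sigma\Big[1+\Big(\frac13+o(1)\Big)\eta+\frac{P(K)+o(1)}v\Big],\qquad P(K)=\frac1{18}-\frac K6+\frac{5K^2}{96}.
\]

If $\eta\ge1/10$, the bracket is below $1+\eta$ for large $v$, because $P$ is bounded on $[0,2]$. If $\eta\le1/10$, then $K\in[0.81,2]$. The convex function $P$ is below $-0.04$ at both ends of this interval, so the bracket is again below $1+\eta$ for large $v$. This proves~\eqref{eq:symgoal}, and with it Theorem~\ref{thm:sym}. \qed

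\section{Conclusion}\label{sec:concl}

The main remaining question is whether Theorem~\ref{thm:sym} holds for all $L$, that is, whether Kolmogorov's constant is correct for symmetric summands. A natural first step is the bound $d(X)\le\sum_i|a_i|^3/\sqrt{2\pi}$ for all Rademacher sums. By Theorem~\ref{thm:sym}, a counterexample would have a weight larger than $L_0$. With a reasonable explicit value of $L_0$, the recursive computation of~\cite{DK} might cover these cases.

We also do not know whether the bound of Theorem~\ref{thm:main} holds for all sums of independent symmetric random variables bounded by $a$ and having total variance $1$.

\appendix
\section{Proofs of elementary inequalities}\label{app}

\subsection{Proof of Observation~\ref{obs:trig}}\label{app:trig}

Let $0<t\le\pi/2$. The expansion
\[
q(t)=\sum_{k\ge1}\frac{2t^2}{k^2\pi^2-t^2}=\frac{t^2}3+\frac{t^4}{45}+\cdots
\]
has nonnegative Taylor coefficients, and $q(\pi/2)=1$. Hence $0\le q(t)\le4t^2/\pi^2\le1$. Together with $1-J(t)=J(\pi-t)=(1-t/\pi)q(t)$, this gives $0\le J\le1$. The first series also shows that $q(t)\le\frac{t^2}3(1-t^2/\pi^2)^{-1}$, so $1-J(t)\le t^2/3$. Next,
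\[
\pi w(t)\le t+\frac{q(t)^2}{2t}\le t+\frac{8t^3}{\pi^4}\le t+\frac{t^3}{12}.
\]

We have $\gamma(t)\le q(t)/t\le t$. The increasing function $(\tan u-u)/u^3$ is below $3/5$ at $u=\pi/6$. Thus $\tan(t/3)\le t/3+t^3/45\le q(t)/t$, which gives $\gamma(t)\ge t/3$.

The function $\frac1t\big(\frac1{\sin t}-\frac1t\big)$ has nonnegative Taylor coefficients, and its value at $\pi/2$ is $\frac2\pi(1-\frac2\pi)<\frac14$.

Finally, $-\sin\theta\le\theta^2/16$ is clear for $\theta\le\pi$ and for $\theta\ge4$. For $\pi\le\theta\le4$, we have $-\sin\theta\le\theta-\pi$ and $\theta-\theta^2/16\le3<\pi$.

\subsection{Proof of~\eqref{eq:wallis}}\label{app:wallis}

Let $Q(r)=\kappa^2/(rW_r^2)$. The recurrence $W_{r+2}=\frac{r+1}{r+2}W_r$ gives $Q(r)=\big(1+\frac1{r(r+2)}\big)Q(r+2)$, and Laplace's method gives $Q(r)\to1$ as $r\to\infty$. Therefore
\[
Q(r)=\prod_{k\ge0}\Big(1+\frac1{(r+2k)(r+2k+2)}\Big).
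\]
The fractions in this product sum to $1/(2r)$, so $1+\frac1{2r}\le Q(r)\le e^{1/(2r)}$. For $r\ge2$, it follows that
\[
1-\frac1{4r}\le Q(r)^{-1/2}\le1-\frac1{4r}+\frac3{32r^2}\le1-\frac1{5r}.
\]

\end{document}
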